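\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[History-dependent nonlinear terms]{On the determination of arbitrary history-dependent nonlinear terms in hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\pd_t^2u-\Delta u+F[u]=0$ when, at each point $x$, the nonlinear term is an arbitrary causal Lipschitz operator $F_x$ acting on the history $u(\cdot,x)$. This covers semilinear terms, nonlinear damping, delay, memory, hidden variables and hysteresis. We prove that, on a bounded domain of $\R^n$ with $n\geq2$, the lateral Dirichlet-to-Neumann map determines $F_x[h]$ for almost every $x$ and every history $h$, up to the gauge produced by an unknown source. We assume no parametric form, no differentiability in $u$ and no continuity in $(t,x)$. The result is false for $n=1$. For $n\geq3$ we also treat a class of Riemannian manifolds, and measurements on roughly half of the boundary.
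\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $(M,g)$ be a compact connected smooth Riemannian manifold with boundary, of dimension $n$. We write $\Box=\pd_t^2-\Delta_g$ and $\Sigma=\R\times\pd M$, and we denote the exterior unit normal by $\nu$. We study the $\R^N$-valued solutions, $N\geq1$, of
\begin{equation}\label{eq}
\Box u+F[u]=0\ \text{ in }\R\times M,\qquad u=f\ \text{ on }\Sigma .
\end{equation}
The nonlinear term acts separately at each point of $M$, but it may depend on everything that has happened at that point:
\[
F[u](\cdot,x)=F_x[u(\cdot,x)],
\]
where $F_x$ is a causal operator on functions of time. We ask whether the map $f\mapsto\pd_\nu u$ determines all the operators $F_x$.

\subsection{Motivations}
The term $F$ is the constitutive law of the medium. The usual model $F[u]=\mathsf f(t,x,u(t,x))$ describes a medium that responds instantly and smoothly. Many materials do neither. They relax, they have internal variables which cannot be observed, or they show hysteresis, which is not differentiable in $u$ (see \cite{BS}). Often the type of the law is itself unknown. It is therefore natural to ask for a uniqueness theorem in which no model is chosen beforehand.

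\subsection{Known results}
The recovery of nonlinear terms by linearization goes back to Isakov \cite{I93} and Isakov--Sylvester \cite{IS}. Kian \cite{Ki} brought this method to semilinear wave equations in dimensions two and three. He determined a $\mathcal C^3$ term $\mathsf f(t,x,u)$ on the lateral boundary and, on simple manifolds with additional data at $t=0$ and $t=T$, at the initial time. Those statements leave open the values of $\mathsf f$ at interior points and positive times.

The higher order linearization of Kurylev--Lassas--Uhlmann \cite{KLU} gives the Taylor coefficients of $\mathsf f$ at $u=0$ in very general geometries, and so determines terms which are analytic in $u$. See \cite{LUW,HUZ,LLL} and the recent work \cite{CLZ}. S\'a Barreto and Stefanov \cite{SS} recovered smooth non-analytic terms $\mathsf f(x,u)$ in Euclidean space. For linear equations with time-dependent coefficients we refer to \cite{St,I91} and to the recent advances \cite{ORS,FO}. None of these works allows memory.

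Linear memory terms of convolution type are treated in \cite{BDU} and the references there. In that case a Fourier or Laplace transform in time leads to a family of elliptic problems. The identification of hysteresis has been studied within prescribed models, see for instance \cite{HSV}. We know of no earlier result on the recovery of a general nonlinear operator $F_x$ from boundary measurements.

\subsection{Preliminary results}
We use exponentially weighted spaces in time, as in \cite{Pi}. For $\gamma>0$ and $h\in\mathcal C_0^\infty(\R;\R^N)$, put
\[
\hat h(z)=\frac1{\sqrt{2\pi}}\int_\R e^{-zt}h(t)\,dt,\qquad
|h|_{k,\gamma}^2=\int_\R|z|^{2k}|\hat h(z)|^2d\tau,\qquad z=\gamma+i\tau .
\]
For $k\in\mathbb Z$, let $H^k_\gamma$ be the completion for this norm. Thus $H^0_\gamma=L^2(\R,e^{-2\gamma t}dt)$ and $|h|_{1,\gamma}=|h'|_{0,\gamma}\geq\gamma|h|_{0,\gamma}$.

\begin{Def}
We denote by $\mathcal A$ the set of families $F=(F_x)_{x\in M}$ of maps $F_x:\mathcal C_0^\infty(\R;\R^N)\to L^2_{loc}(\R;\R^N)$ with the following properties. For every $h$, the function $(t,x)\mapsto F_x[h](t)$ is measurable. Moreover, there are $L,\gamma_0>0$ such that, for all $\gamma\geq\gamma_0$, we have $F[0]\in L^2(M;H^0_\gamma)$ and
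\begin{equation}\label{lip}
|F_x[h]-F_x[k]|_{0,\gamma}\leq L|h-k|_{1,\gamma}\qquad\text{for all }x,h,k.
\end{equation}
\end{Def}

Letting $\gamma\to\infty$ in \eqref{lip} shows that $F_x$ is causal. By Young's inequality, \eqref{lip} holds as soon as
\[
|F_x[h](t)-F_x[k](t)|\leq C|h'(t)-k'(t)|+C\int_{-\infty}^te^{C(t-s)}|h'(s)-k'(s)|\,ds .
\]
The following terms satisfy this inequality when the functions $\mathsf f,\mathsf b$ are uniformly Lipschitz in the arguments $h,h',\zeta$:
\begin{itemize}
\item instantaneous terms $\mathsf f(t,x,h(t),h'(t))$;
\item delays $\mathsf f(t,x,h(t-\theta(t,x)))$ with $\theta\geq0$, and memory terms $\int_{-\infty}^t\mathsf f(t,s,x,h(s))\,ds$;
\item terms $\mathsf f(t,x,h,h',\zeta)$, where $\zeta$ is a vector of hidden variables, at rest in the far past, with $\zeta'=\mathsf b(t,x,h,h',\zeta)$ and $\mathsf b(t,x,0,0,0)=0$;
\item hysteresis operators which are Lipschitz for the norm $\sup_{s\leq t}|h(s)|$, such as the play, stop and Prandtl--Ishlinskii operators \cite{BS}.
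\end{itemize}

Given $F_1,F_2\in\mathcal A$, we take common constants $L,\gamma_0$ and we fix $\gamma>\max(\gamma_0,L)$ once and for all. We write $|\cdot|_k=|\cdot|_{k,\gamma}$. We set $X^k=L^2(M;H^k_\gamma)$, with norm $\norm{\cdot}_k$, and we keep $\norm{\cdot}$ for the norm of $L^2(M)$. Each $F_x$ extends by continuity to $H^1_\gamma$, and $F$ becomes an $L$-Lipschitz map from $X^1$ to $X^0$. A function of $t$ alone is also regarded as a function on $\R\times M$.

Let $GS$ be the solution of $\Box v=S$, $v_{|\Sigma}=0$. We show in the Appendix that
\begin{equation}\label{G}
\norm{GS}_1\leq\gamma^{-1}\norm{S}_0,\qquad \norm{\pd_\nu GS}_{L^2(\pd M;H^{-1}_\gamma)}\leq C\norm{S}_0 .
\end{equation}
Let $\mathcal P=\{p\in X^1:\Box p=0\}$ be the separable Hilbert space of free waves. For $f\in\mathcal C_0^\infty(\Sigma)$, let $p_f\in\mathcal P$ be the smooth free wave that equals $f$ on $\Sigma$ and vanishes in the far past. Since $L<\gamma$, the equation $u=p_f-GF[u]$ has a unique solution $u_{F,f}\in X^1$. This is our solution of \eqref{eq}. If $F[0]=0$, it vanishes until the input starts, because the Picard iterates do. For an open set $\Gamma\subset\pd M$, the data of the inverse problem are
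\[
\Lambda_{F,\Gamma}:\mathcal C_0^\infty(\Sigma)\ni f\longmapsto{\pd_\nu u_{F,f}}_{|\R\times\Gamma}.
\]

The term $F[0]$ is an unknown source, and it produces a gauge (compare \cite{LL}).

\begin{Def}
We say that $F_1$ and $F_2$ are $\Gamma$-equivalent if there is $\psi\in GX^0$, with $\pd_\nu\psi=0$ on $\R\times\Gamma$, such that for almost every $x\in M$
\begin{equation}\label{gauge}
F_{2,x}[h+\psi(\cdot,x)]=F_{1,x}[h]-(\Box\psi)(\cdot,x)\qquad\text{for all }h\in H^1_\gamma .
\end{equation}
\end{Def}

\subsection{Main results}
Our first and principal result concerns Euclidean domains.

\begin{thm}\label{t1}
Let $M$ be the closure of a smooth bounded domain of $\R^n$, $n\geq2$, let $\Gamma=\pd M$ and let $F_1,F_2\in\mathcal A$. Then $\Lambda_{F_1,\Gamma}=\Lambda_{F_2,\Gamma}$ if and only if $F_1$ and $F_2$ are $\Gamma$-equivalent. If in addition $F_1[0]=F_2[0]$, then for almost every $x\in M$
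\[
F_{1,x}[h]=F_{2,x}[h]\qquad\text{for all }h\in H^1_\gamma .
\]
\end{thm}

Recall that a Cartan--Hadamard manifold is a complete, simply connected manifold of nonpositive sectional curvature.

\begin{thm}\label{t2}
The conclusions of Theorem \ref{t1} hold when $n\geq3$, $\Gamma=\pd M$, and $M$ is a smooth compact domain in a Riemannian product $\R\times M_0$ with $M_0$ a Cartan--Hadamard manifold.
\end{thm}

In the Euclidean case we can restrict the measurements.

\begin{thm}\label{t3}
The conclusions of Theorem \ref{t1} hold when $M\subset\R^n$, $n\geq3$, and $\Gamma$ is an open neighborhood of $\{x\in\pd M:\omega_0\cdot\nu(x)\leq0\}$ for some $\omega_0\in\mathbb S^{n-1}$.
\end{thm}

A finite time interval suffices if, in the spirit of \cite{Ki}, one also controls the initial state and observes the final one.

\begin{cor}\label{c1}
Let $(M,\Gamma)$ be as in one of the three theorems and let $T>0$. For $j=1,2$, let $F_{j,x}:H^1(0,T)\to L^2(0,T)$ be measurable in $x$, with $F_{j,x}[0]=0$ and
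\[
\norm{F_{j,x}[h]-F_{j,x}[k]}_{L^2(0,a)}\leq L\norm{h-k}_{H^1(0,a)},\qquad 0<a\leq T .
\]
Suppose that, for all smooth Dirichlet and initial data compatible with the free wave equation, the solutions of $\Box u_j+F_j[u_j]=0$ in $(0,T)\times M$ have the same normal derivative on $(0,T)\times\Gamma$ and the same Cauchy data at $t=T$. Then $F_{1,x}=F_{2,x}$ for almost every $x$.
\end{cor}

We single out two classical models.

\begin{cor}\label{c2}
Let $(M,\Gamma)$ be as in one of the three theorems, and let $\Lambda_{F_1,\Gamma}=\Lambda_{F_2,\Gamma}$.

\emph{(i)} Suppose $F_j[u]=\mathsf f_j(t,x,u,\pd_tu)$, where $\mathsf f_j$ is measurable in $(t,x)$, uniformly Lipschitz in the other variables, and $\mathsf f_j(t,x,0,0)=0$. Then $\mathsf f_1(t,x,\cdot,\cdot)=\mathsf f_2(t,x,\cdot,\cdot)$ for almost every $(t,x)\in\R\times M$.

\emph{(ii)} Suppose $N=1$ and $F_{j,x}=\int_{[0,\infty)}\mathfrak p_r\,\mu_{j,x}(dr)$, where $\mathfrak p_r$ is the play operator with threshold $r$ and zero initial state, and the measures $\mu_{j,x}$ have uniformly bounded total variation. Then $\mu_{1,x}=\mu_{2,x}$ for almost every $x$.
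\end{cor}

\subsection{Comments about the main results}
The unknown in Theorem \ref{t1} is a nonlinear operator at each point, and it is determined on all histories, of any size. The range of dimensions is optimal: for $n=1$ uniqueness fails even for linear terms (Proposition \ref{p1d}). The case $n=2$ is critical. Indeed, a linear memory kernel $k(t,s,x)$ depends on $n+2$ variables, while the kernel of $\Lambda$ depends on $2n$ variables.

The proof has three steps.

First, we linearize although $F$ is not differentiable. A Lipschitz map on a separable Banach space is differentiable at almost every point \cite{Ph}. We apply this to the solution map, and we show that at almost every input its derivative solves a linear equation $\Box v+Kv=0$. Here $K$ is local in $x$, but it is otherwise an arbitrary bounded operator.

Second, we recover $K$. For $n\geq3$ we adapt the complex geometric optics arguments of \cite{SU,BU,DKSU}. For $n=2$ these arguments are not sufficient. The usual remedy, the quadratic phase of Bukhgeim \cite{Bu}, is not a limiting Carleman weight for $\Box$. We use a different argument, which needs only linear weights and works for all $n\geq2$. We write an arbitrary solution as a sum of $O(\rho)$ solutions, each bounded by an exponential $e^{\eta\cdot(x-y)}$ with $|\eta|=\rho$. This forces the map between the solutions of the two equations to be local. The decomposition is a quantitative Cousin-type gluing, reminiscent of Ehrenpreis' fundamental principle \cite{Eh}. It requires $\mathbb S^{n-1}$ to be connected.

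Third, we show that exact solutions of the nonlinear equation approximate any given history near almost any point. We use a fixed point argument in a Carleman norm, a device known in control theory \cite{BLM}.

Our results have limits. We do not treat general metrics, terms depending on $\nabla_xu$, or purely lateral data on a finite time interval. For smooth terms without memory, several of the works quoted above allow more general geometries. The global Lipschitz bound is used to reach all histories. For superlinear terms, Proposition \ref{ploc} can be applied after truncation, on any open connected set of inputs whose solutions are uniformly bounded. It then gives uniqueness, up to the gauge, on the states which those solutions attain.

\subsection{Outline}
Section 2 contains the linearization and Section 3 the weighted estimates. In Section 4 we solve the linear inverse problem. In Section 5 we prove the main results and give the one-dimensional counterexample. The Appendix deals with the free wave equation.

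\section{Linearization of the inverse problem}

For $p\in\mathcal P$ and $j=1,2$, let $U_j(p)\in X^1$ be the solution of $u=p-GF_j[u]$, and put $Z_j(p)=F_j[U_j(p)]$. Since $L<\gamma$, the maps $U_j:\mathcal P\to X^1$ and $Z_j:\mathcal P\to X^0$ are Lipschitz. Every $u\in X^1$ with $\Box u+F_j[u]=0$ equals $U_j(p)$ for $p=u+GF_j[u]$. The waves $p_f$ are dense in $\mathcal P$ by Lemma \ref{lden}. Hence, by \eqref{G}, the condition $\Lambda_{F_1,\Gamma}=\Lambda_{F_2,\Gamma}$ is equivalent to
\begin{equation}\label{data}
\pd_\nu G\big(Z_1(p)-Z_2(p)\big)=0\quad\text{on }\R\times\Gamma
\end{equation}
for all $p\in\mathcal P$.

We call a bounded linear operator $K:X^1\to X^0$ \emph{local} if it commutes with multiplication by every $\theta\in L^\infty(M)$. In that case $\norm{\theta Kv}_0\leq\norm{K}\norm{\theta v}_1$. The span of the functions $\theta h$, with $h\in\mathcal C_0^\infty(\R;\R^N)$, is dense in $X^1$. So a local operator which vanishes on all such $h$ is zero.

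\begin{lem}\label{lmod}
Let $E$ be a real vector space and let $V:E\to X^1$, $Z:E\to X^0$ be linear. Suppose that, for each $q\in E$, we have $|Zq(x)|_0\leq c\,|Vq(x)|_1$ for almost every $x$. Then $Z=KV$ for some local operator $K$ with $\norm{K}\leq c$.
\end{lem}

\begin{proof}
Let $Y$ be the set of sums $\sum_i\mathbf 1_{M_i}Vq_i$, where $(M_i)$ is a finite measurable partition of $M$ and $q_i\in E$. Map such a sum to $\sum_i\mathbf 1_{M_i}Zq_i$. By passing to common refinements and using the hypothesis, we see that $Y$ is a linear space and that this map is well defined, linear and of norm at most $c$. Extend it to $\overline Y$ by continuity, and by zero on $Y^\perp$.

Multiplication by an indicator function is an orthogonal projection of $X^1$ which preserves $\overline Y$, and hence also $Y^\perp$. So the resulting operator $K$ commutes with indicator functions. By uniform approximation, it commutes with $L^\infty(M)$.
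\end{proof}

A Borel subset of a separable Banach space is \emph{Gaussian null} if every nondegenerate Gaussian measure vanishes on it. This notion is translation invariant. By Phelps' theorem \cite{Ph} (see also \cite[Chapter 6]{BL}), a Lipschitz map from a separable real Banach space into a Hilbert space is G\^ateaux differentiable outside a Gaussian null set.

\begin{thm}\label{tlin}
Let $E$ be a separable real Banach space, continuously embedded in $\mathcal P$. There is a Gaussian null set $\mathcal N\subset E$ with the following property. At each $p\in E\setminus\mathcal N$, the restrictions of $U_j$ and $Z_j$ to $E$ are G\^ateaux differentiable, and there are local operators $K_j$, with $\norm{K_j}\leq L$, such that
\begin{equation}\label{der}
U_j'(p)q=(I+GK_j)^{-1}q,\qquad Z_j'(p)q=K_jU_j'(p)q,\qquad q\in E,\ j=1,2.
\end{equation}
\end{thm}

\begin{proof}
Apply Phelps' theorem to the map $(U_1,Z_1,U_2,Z_2)$. Fix a point of differentiability $p$ and a direction $q$. By \eqref{lip}, for almost every $x$,
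\[
|Z_j(p+sq)(x)-Z_j(p)(x)|_0\leq L\,|U_j(p+sq)(x)-U_j(p)(x)|_1 .
\]
Divide by $s$, and let $s\to0$ along a sequence on which both quotients converge for almost every $x$. This gives the hypothesis of Lemma \ref{lmod} for $V=U_j'(p)$, $Z=Z_j'(p)$ and $c=L$, and hence the second formula in \eqref{der}. The first one follows by differentiating $U_j(p)+GZ_j(p)=p$, since $\norm{GK_j}\leq L/\gamma<1$.
\end{proof}

\section{Weighted estimates}

From now on $M$ is a domain in a Cartan--Hadamard manifold, as it is in all three theorems. We denote the distance in that manifold by $d$. The letter $\ell$ stands for a real function with vanishing Hessian, and $\rho=|\nabla\ell|$, which is a constant. In the Euclidean case we take $\ell=\eta\cdot x$. In $\R\times M_0$ we take multiples of the first coordinate $x_1$. Spaces and operators are complexified when needed.

\begin{lem}\label{lcar}
There is $\lambda_0\geq4\gamma^2$ with the following property. Let $\lambda\geq\lambda_0$, $y\in M$ and
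\begin{equation}\label{phi}
\phi=\ell+\tfrac\lambda2\,d(\cdot,y)^2 .
\end{equation}
Then, for $\re z=\gamma$ and $u\in H^2(M)\cap H^1_0(M)$,
\[
\lambda|z|^2\norm{e^\phi u}^2+\lambda\norm{e^\phi|\nabla\phi|u}^2\leq\norm{e^\phi(z^2-\Delta_g)u}^2+2\int_{\pd M}e^{2\phi}\,\pd_\nu\phi\,|\pd_\nu u|^2 .
\]
\end{lem}

\begin{proof}
By Hessian comparison, $\nabla^2\phi\geq\lambda g$. Also $|\Delta_g^2\phi|\leq c_0\lambda$, with $c_0$ depending only on $M$. We take $\lambda_0=\max(4\gamma^2,c_0)$. Put $v=e^\phi u$, so that $e^\phi(z^2-\Delta_g)u=Av+Bv$ with
\[
A=-\Delta_g-|\nabla\phi|^2+\re z^2,\qquad B=2\nabla\phi\cdot\nabla+\Delta_g\phi+i\im z^2 .
\]
Integration by parts gives
\begin{align*}
2\re(Av,Bv)={}&\int_M\Big(4\nabla^2\phi(\nabla v,\nabla\bar v)+4\nabla^2\phi(\nabla\phi,\nabla\phi)|v|^2-(\Delta_g^2\phi)|v|^2\Big)\\
&-2\int_{\pd M}\pd_\nu\phi\,|\pd_\nu v|^2 .
\end{align*}
Let $\mathcal E=\norm{\nabla v}^2+\norm{|\nabla\phi|v}^2$. We have
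\[
\lambda\norm{v}^2\leq\int_M(\Delta_g\phi)|v|^2=-2\re\int_M\bar v\,\nabla\phi\cdot\nabla v\leq\mathcal E .
\]
Therefore the right-hand side in the lemma is at least $\norm{Av}^2+3\lambda\mathcal E$. On the other hand, $|z|^2=2\gamma^2-\re z^2$ and $-\re z^2\norm v^2\leq\norm{\nabla v}^2+\norm{Av}\norm v$. Hence
\[
\lambda|z|^2\norm v^2\leq2\gamma^2\mathcal E+\lambda\mathcal E+\tfrac12\norm{Av}^2+\tfrac\lambda2\mathcal E\leq2\lambda\mathcal E+\tfrac12\norm{Av}^2 ,
\]
and the lemma follows.
\end{proof}

In the Euclidean case, localizing at the scale $1/\rho$ gains a factor $\rho^{-1/2}$. The one-dimensional argument behind this is due to Agmon \cite{Ag}. For $y\in M$ we put
\[
m(x)=e^{-\rho|x-y|/4}.
\]

\begin{lem}\label{lag}
Let $M\subset\R^n$, $y\in M$, $|\eta|=\rho>0$, $z\in\mathbb C$ and $u\in H^2_0(M)$. Then
\[
\norm{me^{\eta\cdot x}\nabla u}+\rho\norm{me^{\eta\cdot x}u}\leq C\rho^{-1/2}\norm{e^{\eta\cdot x}(z^2-\Delta)u},
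\]
where $C$ depends only on $n$ and the diameter of $M$.
\end{lem}

\begin{proof}
We may assume that $\eta=\rho e_1$ and $u\in\mathcal C_0^\infty$. Put $v=e^{\eta\cdot x}u$ and $S=e^{\eta\cdot x}(z^2-\Delta)u$. Fix $j$, and denote by a tilde the Fourier transform in the variables other than $x_j$. With $D=\pd_j-\eta_j$, we have $\tilde S=-(D-\mu)(D+\mu)\tilde v$, where $\mu\in\mathbb C$ does not depend on $x_j$.

If $\theta\in\mathcal C_0^\infty(\R)$ and $a\in\mathbb C$, then $\sup|\theta|\leq\norm{\theta'-a\theta}_{L^1}$. To see this, integrate the equation from $-\infty$ when $\re a\leq0$, and from $+\infty$ otherwise. We apply this to $\theta=(D\pm\mu)\tilde v$ and add the results:
\[
\sup_{x_j}|D\tilde v|\leq\norm{\tilde S}_{L^1(dx_j)}\leq C\norm{\tilde S}_{L^2(dx_j)} .
\]
For $j=1$, integrating $D\tilde v=(\pd_1-\rho)\tilde v$ from $+\infty$ gives in addition $\rho\sup_{x_1}|\tilde v|\leq\sup_{x_1}|D\tilde v|$. By Plancherel's theorem, the $L^2$ norm of $e^{\eta\cdot x}\pd_ju$ on each hyperplane $\{x_j=c\}$ is at most $C\norm S$. The same bound holds for $\rho v$ on each hyperplane $\{x_1=c\}$. We conclude by using $m\leq e^{-\rho|x_j-y_j|/4}$ and integrating in $x_j$.
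\end{proof}

\begin{lem}\label{linv}
\emph{(a)} Let $\phi$ be as in Lemma \ref{lcar} and let $b=\min_M|\nabla\phi|$. There is a linear operator $R_\phi:X^0\to X^1$, mapping real functions to real functions, such that $\Box R_\phi S=S$ and
\[
\norm{e^{-\phi}R_\phi S}_1^2+b^2\norm{e^{-\phi}R_\phi S}_0^2\leq\lambda^{-1}\norm{e^{-\phi}S}_0^2 .
\]

\emph{(b)} Let $M\subset\R^n$, $y\in M$, $|\eta|=\rho$ and $a_0,\dots,a_n\in X^1$. There is $r\in X^1$ such that $\Box r=\rho a_0+\sum_{k=1}^n\pd_ka_k$ and
\begin{equation}\label{div}
\norm{e^{-\eta\cdot x}r}_1\leq C\rho^{-1/2}\sum_{k=0}^n\norm{m^{-1}e^{-\eta\cdot x}a_k}_1 .
\end{equation}
\end{lem}

\begin{proof}
Fix $z$ with $\re z=\gamma$ and a smooth real weight $\phi$. Let $T$ be an antilinear form on $H^2_0(M)$ with $|T(u)|\leq c\norm{e^\phi(\bar z^2-\Delta_g)u}$. By the Lax--Milgram theorem, there is a unique $u_T\in H^2_0(M)$ such that
\[
\big(e^{2\phi}(\bar z^2-\Delta_g)u_T,(\bar z^2-\Delta_g)u\big)=T(u),\qquad u\in H^2_0(M).
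\]
Then $r=e^{2\phi}(\bar z^2-\Delta_g)u_T$ solves $(z^2-\Delta_g)r=T$, and $\norm{e^{-\phi}r}\leq c$. This construction is linear in $T$, continuous in $z$, and compatible with complex conjugation.

For (a), take $T=\hat S(z)$. Lemma \ref{lcar}, applied at $\bar z$, allows us to choose $c^2=\lambda^{-1}(|z|^2+b^2)^{-1}\norm{e^{-\phi}\hat S(z)}^2$. For (b), take $\phi=\eta\cdot x$ and $T=\rho\hat a_0(z)+\sum_k\pd_k\hat a_k(z)$. Lemma \ref{lag} allows us to choose $c=C\rho^{-1/2}\sum_k\norm{m^{-1}e^{-\phi}\hat a_k(z)}$. In both cases we conclude by integrating over the line $\re z=\gamma$.
\end{proof}

\section{Recovery of a local operator inside the domain}

In this section $K_1,K_2$ are local operators of norm at most $L$. We put
\[
\mathcal V=\{v\in X^1:(\Box+K_1)v=0\}=(I+GK_1)^{-1}\mathcal P,\qquad W=(I+GK_2)^{-1}G(K_1-K_2).
\]
For $v\in\mathcal V$, the function $w=Wv$ belongs to $GX^0$ and solves
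\begin{equation}\label{w}
(\Box+K_2)w=(K_1-K_2)v .
\end{equation}
Thus $v+w$ is the solution of the second equation with the same Dirichlet data as $v$.

\begin{thm}\label{tK}
Let $(M,\Gamma)$ be as in Theorem \ref{t1}, \ref{t2} or \ref{t3}. If $\pd_\nu Wv=0$ on $\R\times\Gamma$ for all $v\in\mathcal V$, then $K_1=K_2$.
\end{thm}

We assume this hypothesis throughout the section. We use the weight \eqref{phi} with $\lambda=\lambda_0$ and a fixed center. Then $L\lambda^{-1/2}\leq1/2$, the function $\phi-\ell$ is bounded independently of $\ell$, and $|\nabla\phi|\geq\rho/2$ for large $\rho$. Below, $\rho$ is always large, and the constants do not depend on $\rho$, $y$ or $v$.

\subsection{Exponentially growing solutions}

\begin{lem}\label{lsol}
\emph{(a)} For $S\in X^0$ there is $r\in X^1$ such that $(\Box+K_1)r=S$ and
\[
\norm{e^{-\ell}r}_1+\rho\norm{e^{-\ell}r}_0\leq C\norm{e^{-\ell}S}_0 .
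\]
\emph{(b)} Lemma \ref{linv}\,\emph{(b)} holds with $\Box+K_1$ in place of $\Box$.
\end{lem}

\begin{proof}
Since $K_1$ is local, the map $r\mapsto R_\phi(S-K_1r)$ is a contraction of ratio $1/2$ for the norm $\norm{e^{-\phi}\,\cdot}_1$. Its fixed point satisfies (a), by Lemma \ref{linv}(a). For (b), let $r_0$ be given by Lemma \ref{linv}(b), and add to it the solution given by (a) for $S=-K_1r_0$.
\end{proof}

\begin{lem}\label{lW}
Suppose that $\pd_\nu\ell\geq c\rho$ on $\pd M\setminus\Gamma$ for a fixed $c>0$, a condition which is void if $\Gamma=\pd M$. Then, for $v\in\mathcal V$ and $w=Wv$,
\[
\norm{e^{-\ell}w}_1+\rho\norm{e^{-\ell}w}_0+\norm{e^{-\ell}\Box w}_0+\rho^{1/2}\norm{e^{-\ell}\pd_\nu w}_{L^2(\pd M;H^0_\gamma)}\leq C\norm{e^{-\ell}v}_1 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lcar} to $\hat w(z)$, with $-\ell$ in place of $\ell$. We have $\pd_\nu\hat w(z)=0$ on $\Gamma$, and $\pd_\nu\phi\leq-c\rho/2$ on $\pd M\setminus\Gamma$. So the boundary term can be moved to the left-hand side. Integrate in $z$. By \eqref{w},
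\[
\norm{e^\phi\Box w}_0\leq L\norm{e^\phi w}_1+2L\norm{e^\phi v}_1 ,
\]
and the first term on the right is absorbed because $L\leq\lambda^{1/2}/2$.
\end{proof}

Now let $\Phi$ and $a$ be smooth complex functions on $M$. Assume that $\re\Phi$ has vanishing Hessian and unit gradient, and that
\begin{equation}\label{eik}
\nabla\Phi\cdot\nabla\Phi=0,\qquad 2\nabla\Phi\cdot\nabla a+a\Delta_g\Phi=0 ,
\end{equation}
where the dot is complex bilinear. Then $\Delta_g(e^{\pm\rho\Phi}a)=e^{\pm\rho\Phi}\Delta_ga$. For $h\in\mathcal C_0^\infty(\R;\R^N)$ we get
\[
(\Box+K_1)(e^{\rho\Phi}ah)=e^{\rho\Phi}\big(ah''-h\Delta_ga+aK_1h\big).
\]
Lemma \ref{lsol}(a), with $\ell=\rho\re\Phi$, therefore provides solutions
\begin{equation}\label{cgo}
v_\rho=e^{\rho\Phi}(ah+r_\rho)\in\mathcal V,\qquad\norm{r_\rho}_1+\rho\norm{r_\rho}_0\leq C .
\end{equation}
If Lemma \ref{lW} applies to this $\ell$, then $w_\rho=e^{-\rho\Phi}Wv_\rho$ satisfies the same bound as $r_\rho$. In particular
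\begin{equation}\label{weak}
r_\rho\rightharpoonup0\quad\text{and}\quad w_\rho\rightharpoonup0\quad\text{weakly in }X^1\text{ as }\rho\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{tK} for Euclidean domains with full data}
Here $M\subset\R^n$, $n\geq2$, and $\Gamma=\pd M$. The key point is the following decomposition.

\begin{prop}\label{pdec}
Let $v\in\mathcal V$ and $y\in M$. Then $v$ is the sum of at most $C\rho$ elements $v_l\in\mathcal V$, for each of which there is $\eta_l\in\R^n$ with $|\eta_l|=\rho$ and
\begin{equation}\label{dec}
\norm{e^{-\eta_l\cdot(x-y)}v_l}_1\leq C\rho^{1/2}\norm{mv}_1 .
\end{equation}
\end{prop}

\begin{proof}
We translate so that $y=0$. Fix unit vectors $\omega_0,\dots,\omega_J$ and a smooth partition of unity $\theta_0,\dots,\theta_J$ on $\R^n$, with bounded derivatives, such that
\[
\supp\theta_0\subset\{|x|\leq2\},\qquad\supp\theta_i\subset\{|x|\geq1,\ \omega_i\cdot x\geq|x|/2\}\quad(i\geq1).
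\]
Put $\chi_i(x)=\theta_i(\rho x)$. The inequality
\begin{equation}\label{cone}
e^{-\rho\omega\cdot x}\leq Ce^{-\rho|x|/2}=Cm(x)^2
\end{equation}
holds for $\omega=\omega_i$ and $x\in\supp\chi_i$. Join $\omega_i$ to $\omega_j$ by a shortest arc of $\mathbb S^{n-1}$, which is possible because $n\geq2$. Then \eqref{cone} holds for every $\omega$ on this arc and every $x\in\supp\chi_i\cap\supp\chi_j$. If $i,j\geq1$, this is because the cap $\{\omega:\omega\cdot x\geq|x|/2\}$ is geodesically convex. If $i=0$ or $j=0$, it is because $\rho|x|\leq2$.

Since $K_1$ is local, we have
\[
(\Box+K_1)(\chi_iv)=S_i:=-2\nabla\chi_i\cdot\nabla v-v\Delta\chi_i .
\]
Put $S_{ij}=\chi_jS_i-\chi_iS_j$. Then $S_{ji}=-S_{ij}$, and $\sum_jS_{ij}=S_i$ because $\sum_jS_j=0$. Moreover
\[
S_{ij}=-2\operatorname{div}\big(v(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j)\big)+v(\chi_j\Delta\chi_i-\chi_i\Delta\chi_j).
\]
Thus $S_{ij}=\rho a_0+\sum_k\pd_ka_k$, where each $a_k$ is the product of $v$ and a function of $x$ which is $O(\rho)$ and supported in $\supp\chi_i\cap\supp\chi_j$.

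For $i<j$, choose points $\eta^0=\rho\omega_i,\eta^1,\dots,\eta^I=\rho\omega_j$ on the arc dilated by $\rho$, with $|\eta^{k+1}-\eta^k|\leq1$ and $I\leq4\rho$. By Lemma \ref{lsol}(b) and \eqref{cone}, there are $r^k_{ij}\in X^1$ such that
\[
(\Box+K_1)r^k_{ij}=S_{ij},\qquad\norm{e^{-\eta^k\cdot x}r^k_{ij}}_1\leq C\rho^{1/2}\norm{mv}_1 .
\]
Put $r_{ij}=r^0_{ij}$ and $r_{ji}=-r^I_{ij}$. Then
\[
v=\sum_i\Big(\chi_iv-\sum_{j\neq i}r_{ij}\Big)+\sum_{i<j}\ \sum_{k=0}^{I-1}\big(r^k_{ij}-r^{k+1}_{ij}\big).
\]
Every term in parentheses belongs to $\mathcal V$, and there are $O(\rho)$ of them. A term of the first kind satisfies \eqref{dec} with the vector $\rho\omega_i$. A term of the second kind satisfies it with the vector $\eta^k$, because $(\eta^{k+1}-\eta^k)\cdot x$ is bounded on $M$ by the diameter of $M$.
\end{proof}

Let $v\in\mathcal V$, $y\in M$ and $B=M\cap\{|x-y|<1/\rho\}$. Since $\Gamma=\pd M$, the Laplace transform of $Wv_l$ takes its values in $H^2_0(M)$. On $B$, the functions $m$ and $e^{-\eta_l\cdot(x-y)}$ are comparable to $1$. Lemmas \ref{lag} and \ref{lW} and the bound \eqref{dec} give
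\begin{align*}
\norm{\mathbf 1_BWv_l}_0&\leq C\rho^{-3/2}\norm{e^{-\eta_l\cdot(x-y)}\Box Wv_l}_0\\
&\leq C\rho^{-3/2}\norm{e^{-\eta_l\cdot(x-y)}v_l}_1\leq C\rho^{-1}\norm{mv}_1 .
\end{align*}
Summing over the $O(\rho)$ indices $l$, we obtain
\[
\int_B|Wv(x)|_0^2\,dx\leq C\int_Me^{-\rho|x-y|/2}|v(x)|_1^2\,dx .
\]
Multiply by $\rho^n$ and let $\rho\to\infty$. At every interior Lebesgue point $y$ of $|Wv|_0^2$ and $|v|_1^2$, we find
\[
|Wv(y)|_0\leq C|v(y)|_1 .
\]
By Lemma \ref{lmod}, there is a local operator $Q$ such that $Wv=Qv$ for all $v\in\mathcal V$.

We now use \eqref{cgo} with $\Phi=x_1+ix_2$ and $a=1$. Since $Q$ is local, $w_\rho=Q(h+r_\rho)$. By \eqref{weak}, this gives $Qh=0$ for every $h$. Hence $Q=0$, and $W$ vanishes on $\mathcal V$. Equation \eqref{w} now gives $(K_1-K_2)(h+r_\rho)=0$. Passing to the weak limit once more, we get $(K_1-K_2)h=0$ for every $h$, and so $K_1=K_2$.\qed

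\subsection{Proof of Theorem \ref{tK} in the other two cases}
Here $n\geq3$. Let $\Phi$ be such that Lemma \ref{lW} applies to $\ell=\rho\re\Phi$, and let $a,b$ be two solutions of the transport equation in \eqref{eik}. We multiply \eqref{w}, with $v=v_\rho$, by $e^{-\rho\Phi}b$ and integrate over $M$. Green's formula gives the following identity in $H^{-1}_\gamma$:
\begin{align*}
\int_Mb\,(K_1-K_2)(ah+r_\rho)={}&\int_M\big(b\,\pd_t^2w_\rho-w_\rho\Delta_gb+bK_2w_\rho\big)\\
&-\int_{\pd M}e^{-\rho\Phi}b\,\pd_\nu Wv_\rho .
\end{align*}
The last term is $O(\rho^{-1/2})$ by Lemma \ref{lW}. By \eqref{weak}, we obtain in the limit
\begin{equation}\label{orth}
\int_Mab\,\kappa=0,\qquad\kappa:=(K_1-K_2)h\in X^0 .
\end{equation}
It suffices to deduce that $\kappa=0$. After pairing with a fixed element of $H^0_\gamma$, we may treat $\kappa$ as a scalar function in $L^2(M)$, extended by zero.

In the situation of Theorem \ref{t3}, there is $c>0$ such that $\omega\cdot\nu\geq c$ on the compact set $\pd M\setminus\Gamma$ for all unit vectors $\omega$ near $\omega_0$. Given such an $\omega$ and $\xi\perp\omega$, choose a unit vector $\theta$ orthogonal to both. Take $\Phi=(\omega+i\theta)\cdot x$, $a=e^{i\xi\cdot x}$ and $b=1$. By \eqref{orth}, the Fourier transform of $\kappa$ vanishes on a set with nonempty interior. It is entire, so $\kappa=0$.

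In the situation of Theorem \ref{t2}, choose a closed geodesic ball $M_1\subset M_0$ whose interior contains the projection of $M$. It is a simple manifold. Let $(\sigma,\theta)$ be polar coordinates on $M_0$ centered at a point of $\pd M_1$, and write the volume form of $M$ as $\mathcal J\,dx_1d\sigma d\theta$. As in \cite{DKSU}, the equations \eqref{eik} are solved by
\[
\Phi=x_1+i\sigma,\qquad a=\mathcal J^{-1/2}\Phi^k\beta(\theta),\qquad b=\mathcal J^{-1/2},
\]
for any integer $k\geq0$ and any smooth $\beta$. Put $\kappa_k=\int x_1^k\kappa\,dx_1\in L^2(M_1)$. If $\kappa_j=0$ for all $j<k$, then \eqref{orth} reads $\int\kappa_k\beta\,d\sigma d\theta=0$. This means that the geodesic X-ray transform of $\kappa_k$ vanishes. On a simple manifold that transform is injective on $L^2$ (see \cite{StU}), so $\kappa_k=0$. By induction all these moments vanish, and $\kappa=0$.\qed

\section{Recovery of the nonlinear terms}

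We first prove a statement which is local in the input.

\begin{prop}\label{ploc}
Let $(M,\Gamma)$ be as in one of the three theorems. Let $E$ be a separable real Banach space, continuously and densely embedded in $\mathcal P$, and let $\mathcal O\subset E$ be open and connected. If \eqref{data} holds for all $p\in\mathcal O$, then $U_2-U_1$ is constant on $\mathcal O$.
\end{prop}

\begin{proof}
Let $p\in\mathcal O\setminus\mathcal N$, with $\mathcal N$, $K_1$ and $K_2$ as in Theorem \ref{tlin}. For $q\in E$, put $v=(I+GK_1)^{-1}q$. By \eqref{der},
\[
Wv=U_2'(p)q-U_1'(p)q=G\big(Z_1'(p)q-Z_2'(p)q\big).
\]
Differentiating \eqref{data}, we get $\pd_\nu Wv=0$ on $\R\times\Gamma$. By density and \eqref{G}, this holds for all $v\in\mathcal V$. Theorem \ref{tK} gives $K_1=K_2$. So the Lipschitz map $\Psi=U_2-U_1$ has derivative zero on $\mathcal O\setminus\mathcal N$.

Let $[p_0,p_1]$ be a segment in $\mathcal O$, let $p_s=p_0+s(p_1-p_0)$, and let $\mu$ be a nondegenerate Gaussian measure on $E$. For each $s$ we have $\mu(\mathcal N-p_s)=0$. By Fubini's theorem, for $\mu$-almost every $e\in E$ we have $p_s+e\notin\mathcal N$ for almost every $s\in[0,1]$. For such an $e$, if it is small, the Lipschitz curve $s\mapsto\Psi(p_s+e)$ is constant. Every ball has positive $\mu$-measure, so we may let $e\to0$. This gives $\Psi(p_0)=\Psi(p_1)$, and the result follows by connectedness.
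\end{proof}

\noindent\textbf{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}.}
If \eqref{gauge} holds, then $U_1(p)+\psi$ solves $u=p-GF_2[u]$. Hence $U_2(p)=U_1(p)+\psi$, and the data agree.

Conversely, assume that $\Lambda_{F_1,\Gamma}=\Lambda_{F_2,\Gamma}$. Proposition \ref{ploc}, with $\mathcal O=E=\mathcal P$, shows that
\[
\psi:=U_2(p)-U_1(p)=G\big(Z_1(p)-Z_2(p)\big)
\]
does not depend on $p$. By \eqref{data}, $\pd_\nu\psi=0$ on $\R\times\Gamma$. Define
\[
D_x[h]=F_{2,x}[h+\psi(\cdot,x)]-F_{1,x}[h]+(\Box\psi)(\cdot,x).
\]
The maps $D_x:H^1_\gamma\to H^0_\gamma$ are $2L$-Lipschitz. Since $\Box\psi=Z_1(p)-Z_2(p)$ for every $p$, we have
\begin{equation}\label{shell}
D[u]=0\quad\text{for every }u\in X^1\text{ with }\Box u+F_1[u]=0 .
\end{equation}

It remains to pass from solutions to arbitrary histories. Fix $h\in\mathcal C_0^\infty(\R;\R^N)$ and an interior point $y$. Let $\phi=\frac\lambda2d(\cdot,y)^2$ with $\lambda\geq\lambda_0$. By \eqref{lip} and Lemma \ref{linv}(a), the map
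\[
r\longmapsto-R_\phi\big(h''+F_1[h+r]\big)
\]
is a contraction of ratio $1/2$ for the norm $\norm{e^{-\phi}\,\cdot}_1$. Its fixed point satisfies
\[
\norm{e^{-\phi}r}_1\leq2\lambda^{-1/2}\norm{e^{-\phi}(h''+F_1[h])}_0 ,
\]
and $u=h+r$ solves $\Box u+F_1[u]=0$. By \eqref{shell}, we have $|D_x[h]|_0\leq2L|r(\cdot,x)|_1$ for almost every $x$. Therefore
\[
\int_Me^{-\lambda d(x,y)^2}|D_x[h]|_0^2\leq\frac{16L^2}{\lambda}\int_Me^{-\lambda d(x,y)^2}\big|h''+F_{1,x}[h]\big|_0^2 .
\]
Multiply by $\lambda^{n/2}$ and let $\lambda\to\infty$. We obtain $D_y[h]=0$ whenever $y$ is a Lebesgue point of both $|D_x[h]|_0^2$ and $|h''+F_{1,x}[h]|_0^2$. Letting $h$ run through a countable dense subset of $H^1_\gamma$, we get \eqref{gauge}.

Finally, suppose that $F_1[0]=F_2[0]$. Taking $h=0$ in \eqref{gauge} gives $\psi=G(F_2[0]-F_2[\psi])$. Hence $\norm\psi_1\leq L\gamma^{-1}\norm\psi_1$, and $\psi=0$.\qed

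\medskip
\noindent\textbf{Proof of Corollary \ref{c1}.}
Let $\tilde F_{j,x}[h]$ be the extension by zero of $F_{j,x}[h_{|(0,T)}]$. Square the assumed estimate, write it with $\min(a,T)$ in place of $a$, and integrate against $2\gamma e^{-2\gamma a}da$ over $(0,\infty)$. This gives \eqref{lip} with the constant $\sqrt2L$ for all $\gamma\geq1$. So $\tilde F_j\in\mathcal A$.

Let $f\in\mathcal C_0^\infty(\Sigma)$ and $u_j=u_{\tilde F_j,f}$. Both solutions equal $p_f$ for $t<0$. By hypothesis they have the same normal derivative on $(0,T)\times\Gamma$ and the same Cauchy data at $t=T$. For $t>T$ they solve the free equation, so they agree there. Since $\pd_\nu(u_1-u_2)$ is locally square integrable on $\Sigma$ by \cite{LLT}, it vanishes on $\R\times\Gamma$. The theorems now apply.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c2}.}
We know that $F_{1,x}=F_{2,x}$ for almost every $x$. For (i), use histories equal to $\alpha+\beta t$ on $[-k,k]$, with $\alpha,\beta\in\mathbb Q^N$ and $k\in\mathbb N$. For each $t$, the pairs $(\alpha+\beta t,\beta)$ are dense in $\R^{2N}$. For (ii), if $h$ is nondecreasing on $(-\infty,t]$, then $\mathfrak p_r[h](t)=(h(t)-r)_+$. So $F_{j,x}$ determines the function $s\mapsto\int(s-r)_+\,\mu_{j,x}(dr)$, whose second derivative is $\mu_{j,x}$.\qed

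\begin{prop}\label{p1d}
Let $M=[0,1]$. There is a nonzero linear $F\in\mathcal A$ such that $\Lambda_{F,\pd M}=\Lambda_{0,\pd M}$.
\end{prop}

\begin{proof}
Take a real $\chi\in\mathcal C_0^\infty(0,1)$, $\chi\neq0$. For $\re z$ large, put $\vartheta(x)=x+z^{-2}\chi(x)$. The functions $(\vartheta')^{-1/2}e^{\pm z\vartheta}$ solve $-u''+z^2u+k(z,x)u=0$, where
\[
k(z,x)=z^2\big((\vartheta')^2-1\big)-\frac{\vartheta'''}{2\vartheta'}+\frac34\Big(\frac{\vartheta''}{\vartheta'}\Big)^2=2\chi'(x)+O(|z|^{-2}).
\]
The function $k$ is bounded and holomorphic in a half-plane $\re z\geq\gamma_0$, and it is real for real $z$. So $\widehat{F_x[h]}=k(z,x)\hat h$ defines a nonzero element of $\mathcal A$. The two solutions above equal $e^{\pm zx}$ near $x=0$ and $x=1$. Hence, for each $z$, the boundary values are those of the free equation.
\end{proof}

\section{Appendix}

We collect here the facts about the free equation that were used above. Let $\Delta_D$ be the Dirichlet Laplacian of $M$. We define $G$ by
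\[
\widehat{GS}(z)=(z^2-\Delta_D)^{-1}\hat S(z),\qquad\re z=\gamma .
\]
For sources which vanish in the past, this is the usual retarded solution.

\begin{lem}
The estimates \eqref{G} hold, and $\widehat{GS}(z)\in H^2(M)\cap H^1_0(M)$ for almost every $z$.
\end{lem}

\begin{proof}
Let $v=\widehat{GS}(z)$. Pairing the equation with $zv$ and taking real parts gives
\[
\gamma\big(|z|^2\norm v^2+\norm{\nabla v}^2\big)\leq|z|\norm v\norm{\hat S(z)} .
\]
So $|z|\norm v\leq\gamma^{-1}\norm{\hat S(z)}$. By elliptic regularity, $\norm v_{H^2(M)}\leq C\norm{\Delta_gv}\leq C|z|\norm{\hat S(z)}$. We conclude with the trace theorem and an integration in $z$.
\end{proof}

For $f\in\mathcal C_0^\infty(\Sigma)$ we have $p_f=\tilde f-G\Box\tilde f$, where $\tilde f\in\mathcal C_0^\infty(\R\times M)$ is any extension of $f$.

\begin{lem}\label{lden}
The waves $p_f$, $f\in\mathcal C_0^\infty(\Sigma)$, are dense in $\mathcal P$.
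\end{lem}

\begin{proof}
Let $q\in\mathcal P$ be orthogonal in $X^1$ to all $p_f$. Take $f=h(t)\beta(x)$ with $h$ scalar and $\beta$ smooth. Then $\hat p_f(z)=\hat h(z)\pi_z\beta$, where $\pi_z\beta$ is the solution of $(z^2-\Delta_g)\pi_z\beta=0$ with boundary value $\beta$. Its norm in $L^2(M)$ is $O(|z|)$. Since $h\in\mathcal C_0^\infty(\R)$ is arbitrary, we get $(\pi_z\beta,\hat q(z))=0$ for almost every $z$.

Let $\beta$ run through a countable dense set. By Green's formula, for almost every $z$ the function $w=(\bar z^2-\Delta_D)^{-1}\hat q(z)$ satisfies $\pd_\nu w=0$. Thus $w\in H^2_0(M)$. Since $(z^2-\Delta_g)\hat q(z)=0$, it follows that
\[
\norm{\hat q(z)}^2=\big(\hat q(z),(\bar z^2-\Delta_g)w\big)=0 .\qedhere
\]
\end{proof}

\end{document}
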